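\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Dirac spin cannot form single-pole membranes but can form dipolar strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pop{\l}awski argued that the conservation law for spin in gravity with torsion prevents Dirac fields from forming points or strings, and that torsion gives fermions a minimal size.
We determine where Dirac spin can concentrate.
If the antisymmetric part of the energy-momentum density has no dipole or higher layers and the metric remains continuous, then the singular part of the spin density is null and parallel to the Dirac current.
Spin therefore vanishes on timelike membranes, and on every set of zero volume carried by a smooth timelike flow, while null sheets of arbitrary profile do occur.
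For smooth fields, the time-averaged spin in a volume $V$ obeys a bound proportional to $V^{1/3}$, with an optimal exponent.
The assumption about layers cannot be dropped.
We give exact solutions of the Einstein-Cartan equations with a scalar field in which one massive fermion, together with its spin, forms an arbitrarily thin string.
\end{abstract}

\maketitle

\section{Dirac spinors in spacetime with torsion}

Let $\psi$ stand for a finite collection of classical Dirac fields in a four-dimensional spacetime with a metric-compatible connection.
We take $\hbar=c=1$, $\kappa=8\pi G$, the signature $(+,-,-,-)$, and $\mathfrak{e}=\sqrt{-\det g_{ik}}$.
Greek indices are spatial, $\gamma^{ij}=\gamma^{[i}\gamma^{j]}$, $\gamma^{ijk}=\gamma^{[i}\gamma^j\gamma^{k]}$, and $|\cdot|$ is the Euclidean norm of coordinate components.
Bilinear expressions are summed over species.

The chiral parts of $\psi$, $\gamma^5\psi_\pm=\pm\psi_\pm$, obey
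\begin{equation}
i\gamma^kD_k\psi_+=M\psi_-,\qquad i\gamma^kD_k\psi_-=M^\dagger\psi_+ .
\label{Dirac}
\end{equation}
The mass matrix $M$ may depend on position, and its norm is at most $m$.
The derivative $D_k$ is the Levi-Civita spinor derivative plus an arbitrary anti-Hermitian gauge potential, which may differ between the two chiralities.
Torsion enters (\ref{Dirac}) only through its axial part \cite{rev}, as a term $iB_k\gamma^5$, and we count this term as part of the gauge potential.

The currents, the spin pseudovector, and the energy-momentum tensor are
\begin{equation}
J^i_\pm=\bar\psi_\pm\gamma^i\psi_\pm,\qquad J=J_++J_-,\qquad s=\tfrac12(J_+-J_-),\qquad t_{ij}=\re(i\bar\psi\gamma_jD_i\psi).
\end{equation}
The vectors $J\pm2s=2J_\pm$ are future-directed causal or zero.
With a suitable sign of the permutation symbol $\epsilon^{ijkl}$, the spin density and the energy-momentum density are
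\begin{equation}
\mathfrak{S}^{ijk}=\tfrac{i}{2}\mathfrak{e}\,\bar\psi\gamma^{ijk}\psi=\epsilon^{ijkl}s_l,\qquad \mathfrak{T}^{ij}=\mathfrak{e}\,t^{ij}.
\end{equation}
Each is a sum of two chiral parts, $\mathfrak{S}_\pm^{ijk}=\pm\frac12\epsilon^{ijkl}J_{\pm l}$ and $\mathfrak{T}^{ij}_\pm$.

In the Einstein-Cartan-Sciama-Kibble (ECSK) theory, torsion is totally antisymmetric and $B_k$ is a constant multiple of $\kappa s_k$.
The torsion terms in $t_{ij}$ are then symmetric, so $\mathfrak{T}^{[ij]}$ is the same as for the dynamical energy-momentum density used in \cite{string}.
After torsion is eliminated, the ECSK equations differ from the Einstein-Dirac equations by a multiple of $\kappa s_k\gamma^k\gamma^5\psi$ in the Dirac equation and a multiple of $\kappa s^ls_lg_{ik}$ in the energy-momentum tensor \cite{rev,HD,string}.
Both terms vanish if
\begin{equation}
s_k\gamma^k\psi=0.
\label{free}
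\end{equation}
A solution of the Einstein-Dirac equations that satisfies (\ref{free}) is thus an exact ECSK solution, as is well known for neutrino fields \cite{PB}.
We use this fact for the examples.
The exclusion results use only (\ref{Dirac}), so they hold for any gravitational field equations and include the full backreaction.

\section{Conservation laws for spin and chirality}

Since $\bar\psi_\pm\gamma^{ijk}\psi_\pm$ is imaginary and gauge invariant, $\partial_k\mathfrak{S}_\pm^{ijk}=\mathfrak{e}\,\re(i\bar\psi_\pm\gamma^{ijk}D_k\psi_\pm)$.
Inserting $\gamma^{ijk}=\gamma^{ij}\gamma^k-\gamma^ig^{jk}+\gamma^jg^{ik}$ and using (\ref{Dirac}), we find
\begin{equation}
\partial_k\mathfrak{S}_\pm^{ijk}=2\mathfrak{T}_\pm^{[ij]}\pm\mathfrak{e}\,\re(\bar\psi_+\gamma^{ij}M\psi_-).
\label{chircurl}
\end{equation}
In the same way, $\partial_i(\mathfrak{e}J^i_\pm)=2\mathfrak{e}\,\re(\bar\psi_\pm\gamma^iD_i\psi_\pm)$ becomes
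\begin{equation}
\partial_i(\mathfrak{e}J^i_\pm)=\pm p,\qquad p=2\mathfrak{e}\,\im(\bar\psi_+M\psi_-).
\label{chirdiv}
\end{equation}
The sum of the two relations (\ref{chircurl}) is the conservation law for spin,
\begin{equation}
\epsilon^{ijkl}F_{kl}=4\mathfrak{T}^{[ij]},\qquad F_{kl}=\partial_ks_l-\partial_ls_k.
\label{curl}
\end{equation}
In this form it does not involve the metric.
The relations (\ref{chirdiv}) give
\begin{equation}
\partial_i(\mathfrak{e}g^{ij}s_j)=p,\qquad \partial_i(\mathfrak{e}J^i)=0.
\label{div}
\end{equation}
In an orthonormal frame, the time component of $J$ is $\psi^\dagger\psi$, which dominates every bilinear without derivatives.
Hence
\begin{equation}
|s|\le C|J|,\qquad |p|\le Cm|J|,
\label{dom}
\end{equation}
where $C$ depends only on bounds for $g_{ik}$ and $g^{ik}$.
The mass term in (\ref{chircurl}) is bounded in the same way as $p$.

These identities are standard.
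The earlier exclusion arguments rest on (\ref{curl}), which controls the curl of $s$.
We also use (\ref{div}), which controls its divergence and follows from the Dirac equation but not from Lorentz invariance.

\section{Single-pole limit of energy-momentum and spin densities}

Nomura, Shirafuji and Hayashi applied Papapetrou's multipole method to matter with spin and found that a single-pole Dirac particle is spinless \cite{Pap,NSH}.
Pop{\l}awski extended the argument to rings and strings \cite{non,string}.
He concluded that the spinor itself must vanish in these configurations, and estimated that a fermion cannot be smaller than its Cartan length, $l_C\sim(G/m)^{1/3}$.
Vasili\'c and Vojinovi\'c pointed out that the loss of spin comes from imposing the single-pole form on $\mathfrak{T}^{[ij]}$ \cite{VV}.
They also showed that the conservation laws for spin and energy-momentum admit membranes with totally antisymmetric spin \cite{memb}.

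The single-pole form means that a density may contain delta functions but not their derivatives.
To allow for any shape, we require the density to be a measure, by which we mean a locally finite Radon measure.
Take a sequence of smooth solutions of (\ref{Dirac}) in a fixed coordinate domain, with a common bound $m$.
The metric, torsion and gauge potential may change along the sequence.
We use two conditions.
\begin{itemize}
\item[(A)] The fields $s_i$ are bounded in $L^1$ on compact sets and converge weakly to a measure, again denoted $s_i$.
The distributional limit of $\mathfrak{T}^{[ij]}$, which exists by (\ref{curl}), is also a measure.
\item[(B)] The currents $J^i$ are bounded in $L^1$ on compact sets, and the metrics converge locally uniformly to a continuous Lorentzian metric.
\end{itemize}
Condition (A) contains the single-pole ansatz of \cite{string}, and it assumes nothing about $\mathfrak{T}^{(ij)}$.
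Condition (B) expresses a finite particle number and the continuity of the metric that is usual for thin shells.

Under (A), the relation (\ref{curl}) holds in the limit.
Under (A) and (B), the bounds (\ref{dom}) let us pass to a subsequence along which $J$ and $p$ converge to measures.
Then (\ref{div}) also holds in the limit.
The measures $J\pm2s$ remain future-directed causal, because their contractions with any continuous future-directed timelike covector field remain nonnegative.
We say that a measure vanishes on a set if its total variation does.

\section{Single-pole spin cannot lie on points or strings}

Assume (A) only.
Multiplying $s$ by a cutoff function preserves the property that $s$ and $F$ are measures, so we may suppose that $s$ has compact support.
For a smooth function $\tau(x^0)$, define a measure on $\mathbb{R}^3$ by $\int\tau s_0\,dx^0$.
Its gradient is
\begin{equation}
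\partial_\alpha\int\tau s_0\,dx^0=\int(\tau F_{\alpha0}-\dot\tau s_\alpha)\,dx^0,
\end{equation}
which is a finite measure.
Therefore $\int\tau s_0\,dx^0$ is a function of bounded variation, and its integral over any set of zero volume is zero.
If $K\subset\mathbb{R}^3$ is a Borel set of zero volume, this holds for every $\tau$ and every Borel subset of $K$.
It follows that $s_0$ vanishes on $\mathbb{R}\times K$.
This argument is classical in the theory of normal currents \cite{Fed}.

No property of the coordinate $x^0$ was used.
Call a Borel set \emph{thin along} a smooth, nowhere vanishing vector field $W$ if locally, in coordinates with $W=\partial_0$, it lies in a set $\mathbb{R}\times K$ with $K$ of zero volume.
We have shown that
\begin{equation}
W^is_i=0\quad\mbox{on every set that is thin along }W.
\label{thin}
\end{equation}
Projections do not increase Hausdorff measure.
A set of zero three-dimensional Hausdorff measure is therefore thin along all four coordinate directions, and all components of $s$ vanish on it.

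\medskip
\noindent\textbf{Result 1.} \emph{Under (A), the spin density vanishes on every Borel subset of spacetime of zero three-dimensional Hausdorff measure.}
\medskip

This is a rigorous form of the statement about spin in \cite{string}.
It covers countable families of world lines and world sheets, with kinks or cusps, and it places no condition on the metric.

\section{Single-pole spin cannot lie on timelike membranes}
\label{secmem}

The law (\ref{curl}) cannot exclude membranes.
The covector $s_i=\delta(x^3)\,\partial_ix^3$, which describes a flat membrane of the type studied in \cite{memb}, has $F=0$.
Its divergence, however, is the derivative of a delta function, in conflict with (\ref{div}).

To treat arbitrary sets we use a theorem of De Philippis and Rindler \cite{DR}.
\emph{Let $\mu$ be a vector-valued measure and $\mathcal{A}^k$ constant matrices such that $\mathcal{A}^k\partial_k\mu$ is a measure.
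Let $\nu$ be the part of $|\mu|$ that is singular with respect to the Lebesgue measure.
Then at $\nu$-almost every point there is a real covector $\xi\neq0$ with $\xi_k\mathcal{A}^k(d\mu/d|\mu|)=0$.}

Assume (A) and (B), and take $\mu=(s_i,\,\mathfrak{e}s^i,\,\mathfrak{e}J^i)$.
When these three entries are regarded as independent, (\ref{curl}) and (\ref{div}) form a system with constant coefficients whose right-hand sides are measures.
The theorem therefore applies, although the metric is only continuous.
Write the singular parts of $s$ and $J$ as $\hat s\,\nu$ and $\hat J\,\nu$.
Uniform convergence of the metrics ensures that $\hat s^i=g^{ij}\hat s_j$.
At $\nu$-almost every point we obtain
\begin{equation}
\xi_{[i}\hat s_{j]}=0,\qquad \xi_i\hat s^i=0,\qquad \xi_i\hat J^i=0,\qquad \xi\neq0.
\end{equation}
Where $\hat s\neq0$, the first relation makes $\xi$ proportional to $\hat s$, and the second then makes $\hat s$ null.
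The vectors $\hat J\pm2\hat s$ are future-directed causal or zero, so $\hat J$ is a nonzero causal vector.
By the third relation it is orthogonal to the null vector $\hat s$, and hence parallel to it.
Thus
\begin{equation}
\hat s^i=\tfrac12\chi\hat J^i,\qquad |\chi|\le1,\qquad \chi\,\hat J^i\hat J_i=0,
\label{null}
\end{equation}
where the bound on $\chi$ holds because $(1\pm\chi)\hat J$ cannot be past-directed.
Where $\hat s=0$, the same relations hold with $\chi=0$.

Let a set be thin along a timelike field $W$.
It has zero four-volume, so only the singular part of $s$ can lie on it.
By (\ref{thin}) and (\ref{null}), $\hat s$ is there both null and orthogonal to $W$, which forces $\hat s=0$.
Next, a smooth hypersurface is thin along every vector field tangent to it.
On the hypersurface, $\hat s$ is therefore normal as well as null.

\medskip
\noindent\textbf{Result 2.} \emph{Under (A) and (B), the singular part of the spin density has the form (\ref{null}).
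The spin density vanishes on every set that is thin along a timelike vector field.
On a smooth hypersurface it is carried by the points where the hypersurface is null.
In particular, it vanishes on every smooth timelike membrane.}
\medskip

The spatial section of a thin set may be a fractal of any dimension up to and including three.

The null case does occur.
In flat spacetime put $u=(x^0-x^3)/\sqrt2$ and $v=(x^0+x^3)/\sqrt2$, with the corresponding Dirac matrices $\gamma^{\hat u}$ and $\gamma^{\hat v}$.
Choose a constant spinor with $\gamma^{\hat u}o_+=0$, $\gamma^5o_+=o_+$ and $\bar o_+\gamma^{\hat v}o_+=1$, and let $o_-=-i\gamma^1o_+$.
The Clifford relations give
\begin{equation}
\gamma^{\hat u}o_\pm=0,\quad i\gamma^1\gamma^2o_\pm=\pm o_\pm,\quad i\gamma^1o_\pm=-o_\mp,\quad \gamma^2o_\pm=\pm i\gamma^1o_\pm,\quad \bar o_\pm\gamma_io_\pm=\partial_iu,\quad \bar o_+o_-=0.
\label{spinors}
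\end{equation}
For real functions $f_\pm(u)$, the field $\psi_\pm=f_\pm o_\pm$ solves the massless Dirac equation, has $t_{ij}=0$, and satisfies (\ref{free}).
It is a ghost neutrino wave \cite{ghost} and solves the ECSK equations with a flat metric.
Its currents are $J_{\pm i}=f_\pm^2\,\partial_iu$, and the functions $f_\pm^2$ can converge to any two nonnegative measures in $u$.
Every profile in $u$, from a single sheet to a Cantor measure, is thus attained with any measurable function $\chi(u)$ allowed by (\ref{null}).

\section{Spin in a small volume requires a large antisymmetric stress}

We now take a single smooth solution in the coordinate cube $Q=(-2,2)^4$, with $t=x^0$, and assume
\begin{equation}
|g_{ij}|,\ |g^{ij}|,\ |\partial_kg_{ij}|\le\Lambda,\qquad g_{00}\ge\Lambda^{-1}.
\label{Lip}
\end{equation}
Constants $C$ in this section depend only on $\Lambda$.
Put $\mathfrak{g}^{ij}=\mathfrak{e}g^{ij}$.
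The matrix $h^{\alpha\beta}=-\mathfrak{g}^{\alpha\beta}$ is uniformly positive definite, because $\partial_t$ is uniformly timelike.

Multiply $s$ by a fixed cutoff function that equals $1$ on $[-1,1]^4$ and is supported in $(-\frac32,\frac32)^4$.
Define $F$ and $p$ as the curl and the divergence of the product.
Outside this support, interpolate $\mathfrak{g}^{ij}$ convexly to the Minkowski value, and identify opposite spatial faces of $Q$, so that space becomes a torus.
By (\ref{curl}), (\ref{div}) and (\ref{dom}),
\begin{equation}
\mathcal{N}=\int(|s|+|F|+|p|)\,d^4x\le C\int_Q\Bigl(|\mathfrak{T}^{[ij]}|+(1+m)|J|\Bigr)d^4x.
\label{N}
\end{equation}

For functions on the torus we use the Lorentz $L^{3,1}$ norm, $\|f\|=\int_0^\infty\mathrm{vol}\{|f|>\ell\}^{1/3}d\ell$.
For time-dependent functions we write $[f]=\sup_t(\|f\|+\|\dot f\|)$.
A bar denotes the spatial mean, which satisfies $|\bar f|\le C\|f\|$.
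Two standard estimates are needed.

First, the kernel of $\nabla\Delta^{-1}$ is bounded by $C|x|^{-2}$, and the integral of $|x|^{-2}$ over a set of volume $V$ is at most $CV^{1/3}$.
Integration over the level sets of $|f|$ gives
\begin{equation}
\sup|\nabla\Delta^{-1}(f-\bar f)|\le C\|f\|,\qquad \sup|\phi-\bar\phi|\le C\|\nabla\phi\|,
\label{sup}
\end{equation}
where the second bound follows from $\phi-\bar\phi=\partial_\alpha\Delta^{-1}\partial_\alpha\phi$.

Second, the solution with zero mean of
\begin{equation}
\partial_\alpha(h^{\alpha\beta}\partial_\beta\phi)=\partial_\alpha f^\alpha
\label{ell}
\end{equation}
obeys $\|\nabla\phi\|\le C\|f\|$.
Indeed, the map $f\mapsto\nabla\phi$ is bounded on $L^2$ by the energy estimate, and on $L^4$ by the Calder\'on-Zygmund estimate for uniformly continuous coefficients.
Real interpolation gives the bound on $L^{3,1}$ \cite{ell}.

We claim that every smooth test field $f^i$ satisfies
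\begin{equation}
\Bigl|\int f^is_i\,d^4x\Bigr|\le C\mathcal{N}[f].
\label{dual}
\end{equation}
For the time component, write $f^0=\bar f^0+\partial_\alpha X^\alpha$ with $X=\nabla\Delta^{-1}(f^0-\bar f^0)$.
Two integrations by parts give
\begin{equation}
\int f^0s_0\,d^4x=\int\bigl(\bar f^0s_0-X^\alpha F_{\alpha0}+\dot X^\alpha s_\alpha\bigr)d^4x.
\label{time}
\end{equation}
By (\ref{sup}), this is at most $C\mathcal{N}[f^0]$ in absolute value.

For the spatial components, solve (\ref{ell}) at each time.
Then $\dot\phi$ solves the same equation with $f^\alpha$ replaced by $\dot f^\alpha-\dot h^{\alpha\beta}\partial_\beta\phi$.
Hence $[\nabla\phi]\le C[f]$, and $|\phi|+|\dot\phi|\le C[f]$ by (\ref{sup}).
The field $Y^\alpha=f^\alpha-h^{\alpha\beta}\partial_\beta\phi$ is divergence-free.
It equals $\bar Y+\nabla\times Z$, where $Z=-\nabla\times\Delta^{-1}(Y-\bar Y)$ and $|\bar Y|+|Z|\le C[f]$.
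Multiplying $\partial_i(\mathfrak{g}^{ij}s_j)=p$ by $\phi$ and integrating by parts expresses $\int h^{\alpha\beta}s_\alpha\partial_\beta\phi\,d^4x$ through other terms, with the result
\begin{equation}
\int f^\alpha s_\alpha\,d^4x=\int\Bigl(\bar Y^\alpha s_\alpha+\tfrac12\epsilon^{\alpha\beta\gamma}Z_\alpha F_{\beta\gamma}+p\phi+\dot\phi\,\mathfrak{g}^{0j}s_j+(\mathfrak{g}^{\alpha0}\partial_\alpha\phi)s_0\Bigr)d^4x.
\end{equation}
The first four terms are bounded by $C\mathcal{N}[f]$.
The last has the form (\ref{time}), with $[\mathfrak{g}^{\alpha0}\partial_\alpha\phi]\le C[f]$.
This proves (\ref{dual}).

Finally, take $f^i=\tau(t)w^i(x)$.
Here $w$ vanishes outside a set $K$ of volume $V$, and on $K$ it is the unit vector along $\int\tau s_i\,dt$ wherever that integral is nonzero.
Then $\|w\|\le V^{1/3}$.
Smoothing $w$ by convolution does not increase this norm, so (\ref{dual}) applies.

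\medskip
\noindent\textbf{Result 3.} \emph{Let a smooth solution of (\ref{Dirac}) in $Q$ satisfy (\ref{Lip}).
For every Borel set $K\subset[-1,1]^3$ of volume $V$ and every smooth $\tau$ supported in $(-1,1)$,}
\begin{equation}
\int_K\Bigl|\int\tau s\,dt\Bigr|d^3x\le C(\Lambda)\,V^{1/3}\,\sup(|\tau|+|\dot\tau|)\int_Q\Bigl(|\mathfrak{T}^{[ij]}|+(1+m)|J|\Bigr)d^4x.
\label{volume}
\end{equation}

The constant does not depend on the shape of $K$, the torsion, the gauge fields, or the number of species.
A given amount of spin thus occupies a minimal volume, which is set by the antisymmetric stress and the particle number.

The exponent $1/3$ cannot be increased in this class of solutions.
Loss and Yau found a static solution of the Weyl equation in flat spacetime with a magnetic field, $\psi_+=(1+|\bm{x}|^2)^{-3/2}(1+i\bm{\sigma}\cdot\bm{x})\psi_0$, where $\psi_0$ is a constant two-component spinor \cite{LY}.
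The rescaled solution $k^{3/2}\psi_+(k\bm{x})$ has a fixed amount of $s_0$ in a ball of volume $k^{-3}$.
By (\ref{curl}), the integral on the right of (\ref{volume}) grows only like $k$ as $k\to\infty$.

\section{Vanishing spin does not imply a vanishing spinor}

The argument in \cite{string} passes from $s=0$ to $\psi=0$.
A version of this step can be justified if the two chiralities do not cancel each other's stress.
Assume (B), and suppose that $\mathfrak{T}_+^{[ij]}$ and $\mathfrak{T}_-^{[ij]}$ each converge, as distributions, to a measure.
By (\ref{chircurl}), the curl of each limit $J_\pm$ is a measure, so (\ref{thin}) holds for $J_\pm$.
A causal vector orthogonal to a timelike vector is zero, and hence $J_\pm$ vanishes on every set that is thin along a timelike field.
Likewise, (\ref{chircurl}) and (\ref{chirdiv}) give (\ref{volume}) with $s$ and $\mathfrak{T}$ replaced by $J_\pm$ and $\mathfrak{T}_\pm$.

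Without this assumption the step fails.
In a Majorana representation the matrices $\gamma^i$ are imaginary, and the free Dirac equation with a constant mass $m$ is real.
A real solution has $t_{ij}=0$ and $\mathfrak{S}^{ijk}=0$, since each is the real part of an imaginary expression.
It therefore solves the ECSK equations with a flat metric.
Massive ghost solutions were studied in \cite{DM}; we only need a sequence of them that concentrates.

Let $o$ be a real unit spinor with $\gamma^0\gamma^3o=o$, and let $f$ be a real function on the plane with a smooth, compactly supported Fourier transform.
Evolve the initial data $nf(nx^1,nx^2)e^{ikx^3}o$, where $k=n^3$.
On each Fourier mode the Hamiltonian is $\mathcal{H}=k\gamma^0\gamma^3+O(n)$, and $\mathcal{H}^2=E^2$ with $E=k+O(1/n)$.
For bounded $t$,
\begin{equation}
e^{-i\mathcal{H}t}o=\bigl(\cos Et-i(\mathcal{H}/E)\sin Et\bigr)o=e^{-ikt}o+O(1/n).
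\end{equation}
The real part of the solution is thus $nf(nx^1,nx^2)\cos\bigl(k(x^3-t)\bigr)o$, up to $O(1/n)$ in the transverse $L^2$ norm.
Its current converges to $\frac12\bigl(\int f^2\bigr)\delta(x^1)\delta(x^2)\,(1,0,0,1)$.

\medskip
\noindent\textbf{Result 4.} \emph{If (B) holds and the limits of $\mathfrak{T}_\pm^{[ij]}$ are separately measures, then the whole Dirac current vanishes on every set that is thin along a timelike vector field.
For fields of one chirality, (A) and (B) suffice.
In general they do not: for every $m$ there are exact ECSK solutions obeying (A) and (B) whose current concentrates on a straight string with zero spin.}

\section{Fermions can be spinning strings with a dipole layer}

It remains to ask whether the field equations enforce (A).
We show that they do not.
Couple the ECSK theory to a field $\Phi$ with values in the Riemann sphere, whose Lagrangian is
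\begin{equation}
\frac{\delta}{\kappa}\,\frac{g^{ij}\partial_i\Phi\,\partial_j\bar\Phi}{(1+|\Phi|^2)^2},\qquad 0<\delta<1.
\end{equation}
Add one minimally coupled Dirac field with
\begin{equation}
D\psi_\pm=(\nabla-iq_\pm A)\psi_\pm,\qquad q_+=2,\quad q_-=1,\qquad A=\frac{\im(\bar\Phi\,d\Phi)}{1+|\Phi|^2},\qquad M=\frac{m\Phi}{\sqrt{1+|\Phi|^2}}.
\end{equation}
Here $\nabla$ is the Levi-Civita derivative; torsion will be restored through (\ref{free}).
The couplings $\kappa$, $\delta$ and $m>0$ are fixed.

The ingredients of the construction are known.
The sigma model has self-gravitating strings of arbitrary width \cite{CG}.
Flux tubes and vortices bind fermion zero modes \cite{zero}, which have been studied as test fields on gravitating strings \cite{Brax}.
The metric of a spinning null beam is due to Bonnor \cite{gyr}.
We combine them into a solution of the complete coupled system.

In coordinates $u$, $v$ and $x^1+ix^2=re^{i\varphi}$, choose $r_0>0$ and put
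\begin{equation}
N=r_0^2+r^2,\qquad \Omega=N^{-\delta/2},\qquad y=\frac{N^{(1-\delta)/2}}{1-\delta},\qquad \lambda=\frac{3}{2(1-\delta)}.
\end{equation}
We look for a solution of the form
\begin{eqnarray}
& & ds^2=2du\bigl(dv+a(u,r)\,d\varphi+H(u,r)\,du\bigr)-\Omega^2(dr^2+r^2d\varphi^2), \label{metric}\\
& & \Phi=\frac{re^{i\varphi}}{r_0},\qquad \psi_\pm=c(u)\,e^{-i\omega u}f_\pm(y)\,o_\pm, \label{ansatz}
\end{eqnarray}
with real $c$ and $f_\pm$, and a constant $\omega\ge0$.
The spinors (\ref{spinors}) now refer to the coframe $\theta^{\hat u}=du$, $\theta^{\hat v}=dv+a\,d\varphi+H\,du$, $\theta^I=\Omega\,dx^I$, where $I,L=1,2$.
Let $d_\perp$, $*$ and $\Delta_\perp$ be the transverse differential, Hodge dual ($*\theta^1=\theta^2$) and Laplace-Beltrami operator.

We have $d\theta^{\hat v}=b\,\theta^1\wedge\theta^2+\mathcal{E}\wedge du$, where $b=\partial_ra/(r\Omega^2)$ and $\mathcal{E}=d_\perp H-\partial_ua\,d\varphi$.
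The first structure equation gives the nonzero connection forms
\begin{equation}
\omega^{\hat v}_{\phantom{v}I}=\omega^I_{\phantom{I}\hat u}=\mathcal{E}_I\,du+\tfrac12b\,\epsilon_{IL}\theta^L,\qquad \omega^1_{\phantom{1}2}=\tfrac12\delta*d\ln N+\tfrac12b\,du.
\end{equation}
The second gives the nonzero frame components of the Ricci tensor,
\begin{equation}
R_{IL}=\frac{2\delta r_0^2}{N^2\Omega^2}\,\delta_{IL},\qquad R_{\hat uI}=\tfrac12(*d_\perp b)_I,\qquad R_{\hat u\hat u}=\Delta_\perp H+\tfrac12b^2.
\label{Ricci}
\end{equation}

We first solve the Dirac equation.
By (\ref{spinors}), $\nabla o_\pm=\frac14\omega_{ab}\gamma^a\gamma^bo_\pm=\pm\frac i2\omega^1_{\phantom{1}2}\,o_\pm$.
Since $A=\frac12*d\ln N$, the derivative $D$ acts on the coefficient of $o_\pm$ as $d-i\mathcal{B}_\pm$, where
\begin{equation}
\mathcal{B}_\pm=q_\pm A\mp\tfrac12\omega^1_{\phantom{1}2}=(\lambda\pm\tfrac12)*d\ln y\mp\tfrac14b\,du.
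\end{equation}
The $\hat u$-derivative drops out of (\ref{Dirac}) because $\gamma^{\hat u}o_\pm=0$, and the $\hat v$-derivative vanishes.
What remains is $(D_1\pm iD_2)f_\pm=-mrN^{-1/2}e^{\pm i\varphi}f_\mp$.
Using $dy/dr=\Omega rN^{-1/2}$, we obtain
\begin{equation}
\frac{df_\pm}{dy}+\frac{\frac12\pm\lambda}{y}f_\pm=-mf_\mp.
\label{radial}
\end{equation}
These are the recurrence relations for modified Bessel functions, and their decaying solution is
\begin{equation}
f_\pm=K_{\lambda\pm1/2}(my).
\label{Bessel}
\end{equation}
It is smooth on the axis, because $y$ is a smooth function of $r^2$ with minimum $y_0=r_0^{1-\delta}/(1-\delta)>0$.

Put $\rho_\pm=c^2f_\pm^2$, $\rho=\rho_++\rho_-$ and $\sigma=\frac12(\rho_+-\rho_-)$.
Then $J_\pm=\rho_\pm\partial_v$ and $s_i=\sigma\,\partial_iu$, so (\ref{free}) holds.
The energy-momentum tensor is $t_{ij}=P_i\,\partial_ju$, with $P=\sum_\pm\rho_\pm(\omega\,du+\mathcal{B}_\pm)$.
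Multiplying (\ref{radial}) by $c^2f_\pm$ and subtracting the two equations gives $(\lambda+\frac12)\rho_++(\lambda-\frac12)\rho_-=-y\,\partial_y\sigma$.
Hence
\begin{equation}
P=(\omega\rho-\tfrac12b\sigma)\,du-*d_\perp\sigma.
\end{equation}

Since $t_{ij}$ is traceless, the Einstein equations read
\begin{equation}
R_{ij}=\kappa t_{(ij)}+2\delta\,\frac{\re(\partial_i\Phi\,\partial_j\bar\Phi)}{(1+|\Phi|^2)^2}.
\end{equation}
The scalar term has only transverse frame components, and they equal $R_{IL}$ in (\ref{Ricci}).
The $\hat uI$ equations are solved by $b=-\kappa\sigma$.
In the $\hat u\hat u$ equation, the terms $\frac12b^2$ and $-\frac12\kappa b\sigma$ then cancel, leaving $\Delta_\perp H=\kappa\omega\rho$.
All other components vanish on both sides.
The metric is therefore determined by
\begin{equation}
a=-\kappa\int_0^r\sigma\,\Omega^2r\,dr,\qquad r\,\partial_rH=\kappa\omega\int_0^r\rho\,\Omega^2r\,dr,\qquad H(u,0)=0.
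\label{aH}
\end{equation}
The form $a\,d\varphi$ and the function $H$ are smooth on the axis.

The field $\Phi$ satisfies its source-free equation, because it is holomorphic and does not depend on $u$ or $v$, so that $\Box\Phi=0$ and $g^{ij}\partial_i\Phi\,\partial_j\Phi=0$.
The fermion adds no source to that equation.
The variation of $M$ multiplies $\bar\psi_+\psi_-$, which is zero by (\ref{spinors}).
The variation of $A$ is a gradient plus terms proportional to $d\Phi$ and $d\bar\Phi$.
It multiplies the currents $J_\pm$, which are conserved and annihilate $\Phi$.
All field equations thus hold, and by (\ref{free}) we have an exact ECSK solution, whose torsion is proportional to $\kappa\sigma\,du\wedge\theta^1\wedge\theta^2$.
The fermion has mass $m$ far from the axis.
There are no closed timelike curves, since $u$ is strictly monotonic along every timelike curve.

Now let $c(u)$ be a constant multiple of a fixed smooth function of compact support.
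The fermion then forms a segment of finite length that moves along the axis, and its world sheet is a timelike strip.
Since $\Omega^2r\,dr=(1-\delta)y\,dy$, the particle number, which is the flux of $J$ through a hypersurface $v=$ const, equals
\begin{equation}
2\pi(1-\delta)\int c^2du\int_{y_0}^\infty(f_+^2+f_-^2)\,y\,dy.
\end{equation}
We normalize it to $1$ and let $r_0\to0$.
For small $y$ we have $yf_+^2\sim y^{-2\lambda}$ and $yf_-^2\sim y^{2-2\lambda}$, with $\lambda>3/2$.
The share of $\psi_-$ in the particle number is therefore $O(y_0^2)$, and the total spin, which is the flux of $s$, tends to $\frac12$.
For $k>1$, the share of the region $y>ky_0$ tends to $k^{1-2\lambda}$.
The proper distance from the axis, $\int_0^r\Omega\,dr$, is at most $y$.
The thickness of the string is thus $O(y_0)$ and tends to zero.

To identify the layer, use the coordinates $X^I=\Omega x^I$.
The ratio of $d^2X$ to the transverse area element is $1-\delta r^2/N$, which lies between $1-\delta$ and $1$.
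Hence $s_u=\sigma$ converges to a nonzero multiple of $\delta^2(X)$, with a coefficient depending on $u$.
The spin density has exactly the single-pole form, while by (\ref{curl}) the density $\mathfrak{T}^{[ij]}$ converges to first derivatives of $\delta^2(X)$.
Of the assumptions in Result 1, only the one on $\mathfrak{T}^{[ij]}$ fails.

\medskip
\noindent\textbf{Result 5.} \emph{For fixed $\kappa>0$, $m>0$ and $0<\delta<1$, the formulas (\ref{metric}), (\ref{ansatz}), (\ref{Bessel}) and (\ref{aH}) give smooth exact solutions of the ECSK equations on $\mathbb{R}^4$ with unit particle number.
As $r_0\to0$, the fermion concentrates on a string of finite length, its total spin tends to $\frac12$, and $\mathfrak{T}^{[ij]}$ develops a dipole layer.}
\medskip

The exclusion found in \cite{string} is therefore a property of the single-pole form of $\mathfrak{T}^{[ij]}$.
Within that form it extends from points and strings to membranes and to all thin sets moving slower than light, and singular spin must be null.
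Outside that form the field equations admit spinning fermionic strings far thinner than the Cartan length, so torsion alone imposes no minimal thickness on a fermion.
Our spinning example needs a scalar field to bind the fermion, and we do not know whether gravity alone can do so.
All of these statements concern classical Dirac fields in four dimensions.
The fundamental strings of superstring theory are not defined as limits of such fields, so no conclusion about that theory follows.

\end{document}
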